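\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\Pn}{\mathring{\mathbb P}_n}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\la}{\lambda}
\newcommand{\bLa}{{\bm\Lambda}}
\newcommand{\bXi}{{\bm\Xi}}
\newcommand{\bz}{{\bm z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sGr}{\mathrm{sGr}}
\newcommand{\sO}{\mathrm{s}\Omega}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cP}{\mathcal P^+}
\newcommand{\gge}{\geqslant}
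\newcommand{\lle}{\leqslant}

\begin{document}

\title[Self-dual Grassmannian and one Pieri rule]
{Self-dual Grassmannian, Cauchy kernels, and one Pieri rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu, Mukhin, and Varchenko stratified the self-dual Grassmannian $\sGr(N,d)$.
They described the strata, their covering degrees, and their closures by tensor
products of $\g_N$-modules, where $\g_{2r}=\mathfrak{so}_{2r+1}$ and
$\g_{2r+1}=\mathfrak{sp}_{2r}$. Their proof uses opers and the completeness of
the Bethe ansatz for $\g_N$.

We give a short proof which uses neither. The numbers of self-dual spaces are
the structure constants of a ring, and positivity together with a single Pieri
rule forces this ring to be the character ring of $\g_N$. Beyond textbook facts,
we use only the theorem of Mukhin, Tarasov, and Varchenko on real intersections
of ordinary Schubert cells.
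\end{abstract}

\maketitle

\section{Introduction}

Let $\Gr(N,d)$ be the Grassmannian of $N$-dimensional spaces of complex
polynomials of degree less than $d$. The orders of vanishing of a space
$X\in\Gr(N,d)$ attach a partition to every point of $\bP^1$, and finitely many
of these partitions are nonzero. If the Wronskians of $N-1$ elements of $X$
reproduce $X$ up to a common factor, then $X$ is \emph{self-dual}, see
\cite{MV}. Such spaces form the \emph{self-dual Grassmannian} $\sGr(N,d)$. Each
partition $\la$ of a self-dual space has a symmetry, which turns it into the
highest weight of a module $V_\la$ over $\g_N=\mathfrak{so}_{2r+1}$ for $N=2r$,
or over $\g_N=\mathfrak{sp}_{2r}$ for $N=2r+1$.

Let $\sO_\bLa$ be the set of self-dual spaces whose nonzero partitions are
$\bLa=(\la^{(1)},\dots,\la^{(n)})$. The main result of Lu, Mukhin, and Varchenko
\cite{LMV} is that these sets stratify $\sGr(N,d)$ according to the
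representation theory of $\g_N$. For $\bLa$ of total size $N(d-N)$, the set
$\sO_\bLa$ is nonempty exactly when $\otimes_sV_{\la^{(s)}}$ has a nonzero
invariant, see Theorem \ref{thm dec}. It covers a configuration space of $n$
points with degree $\dim(\otimes_sV_{\la^{(s)}})^{\g_N}$, see Theorem
\ref{thm cov}. The strata in its closure are found by grouping the factors and
replacing each group by an irreducible summand of its tensor product, see
Theorem \ref{thm clo}.

The proof in \cite{LMV}, the only one known to us, identifies self-dual spaces
with monodromy-free opers by means of Miura opers and populations of critical
points. It then applies the theorem of Rybnikov \cite{R}, which identifies these
opers with the spectrum of the Bethe algebra of $\g_N$. That theorem depends in
turn on the Feigin--Frenkel center and on opers with an irregular singularity.

\medskip

In this paper we prove the three theorems by working with spaces of polynomials
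only. We keep one ingredient of \cite{LMV}, the theorem of \cite{MTV1,MTV2} that
Schubert cells attached to real points of $\bP^1$ meet transversally in real
points, see Theorem \ref{thm MTV}. That theorem involves neither self-duality
nor $\g_N$. No result of \cite{LMV} or \cite{R} is used. In particular, we do
not need, and do not reprove, the description of the Gaudin spectrum in
\cite[Theorem 4.5]{LMV}.

There are three steps. First, self-dual spaces correspond to the symmetric
($N$ odd) or skew-symmetric ($N$ even) polynomials $K(x,y)$ of rank $N$ which
are divisible by $(x-y)^{N-1}$. Thus $\sGr(N,d)$ is parameterized by a linear
section of a determinantal variety. For example, $\sGr(2r,2r+1)$ is
parameterized by $\bP^2$, and $\sGr(4,6)$ by a Pfaffian cubic in $\bP^5$. A
count of dimensions then shows that the ramification points of a self-dual space
can be moved freely, so we may take them real, see Proposition \ref{prop move}.

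Second, we let real ramification points collide. The implicit function theorem
shows that the numbers of self-dual spaces are the structure constants of a
commutative associative ring, see Lemma \ref{lem fusion}. One product in this
ring is easy to compute, the product with the minuscule weight of $\g_N$, see
Lemma \ref{lem pieri}.

Third, this one product determines all the others, see Proposition
\ref{prop rigid}. For $r>1$ the minuscule character does not generate the
character ring, and the argument relies on the structure constants being
nonnegative.

\medskip

Each step has antecedents. Up to a factor, $K$ is the classical Cauchy function
of the differential operator annihilating $X$, and it encodes the bilinear form
on $X$ introduced in \cite{MV}. The collision of points is a case of the theory
of limit linear series \cite{EH2}; for ordinary Schubert intersections it is
studied in \cite{S}. For the ring attached to a fusion rule see \cite{Be}, and
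for such rings counting opers in positive characteristic see \cite{W}. The idea
of recognizing a character ring from associativity and Pieri rules appears in
\cite{KTW}, where the rules for all fundamental weights of $\gl_N$ are used.
Proposition \ref{prop rigid} is based on the Vershik--Kerov principle that
extreme harmonic functions on a multiplicative graph are the multiplicative
ones, see \cite{BO,LT}. The first half of its proof is a standard argument of
Choquet--Deny type, cf.\ \cite{Bi}. We include all these arguments in full.

\medskip

Section \ref{sec lie} contains the representation theory we need, and Section
\ref{sec sch} the facts on Schubert cells. The main theorems are stated in
Section \ref{sec main}. Cauchy kernels are treated in Section \ref{sec ker} and
collisions in Section \ref{sec col}. The proofs are completed in Section
\ref{sec proof}.

\section{Lie algebras}\label{sec lie}

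\subsection{Lie algebras $\gl_N$ and $\g_N$}
Fix $N\gge2$ and put $r=\lfloor N/2\rfloor$. A \emph{partition} is a sequence of
integers $\la=(\la_1\gge\dots\gge\la_N\gge0)$, its size is $|\la|=\sum_i\la_i$,
and $L_\la$ is the corresponding irreducible $\gl_N$-module. For
$\bLa=(\la^{(1)},\dots,\la^{(n)})$ put
\[
|\bLa|=\sum_s|\la^{(s)}|,\qquad L_\bLa=\bigotimes_sL_{\la^{(s)}},\qquad
a(\bLa)=\dim(L_\bLa)^{\sln_N}.
\]

Call $\la$ \emph{symmetric} if $\la_i+\la_{N+1-i}$ does not depend on $i$. This
sum then equals $2|\la|/N$, and subtracting $|\la|/N$ from all parts of $\la$
gives a vector of the form
\[
\hat\mu=(\mu_1,\dots,\mu_r,-\mu_r,\dots,-\mu_1)\quad\text{or}\quad
\hat\mu=(\mu_1,\dots,\mu_r,0,-\mu_r,\dots,-\mu_1).
\]
We call $\mu=(\mu_1,\dots,\mu_r)$ the \emph{weight} of $\la$. In the standard
coordinates, $\mu$ lies in the set $\cP$ of dominant integral weights of $\g_N$,
and $\langle\mu,\check\alpha_i\rangle=\la_i-\la_{i+1}$ for $i\lle r$. The map
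$\la\mapsto(\mu,\la_N)$ is a bijection from symmetric partitions to
$\cP\times\Z_{\gge0}$. Its inverse is written $(\mu,k)\mapsto\mu_{A,k}$ in
\cite{LMV}.

Write $V_\la=V_\mu$ for the irreducible $\g_N$-module of highest weight $\mu$,
and $V_\bLa=\bigotimes_sV_{\la^{(s)}}$. Both the $\g_N$-module $V_\la$ and the
$\sln_N$-module $L_\la$ are isomorphic to their duals. The latter has highest
weight $\hat\mu$, so we may use weights in place of symmetric partitions as
arguments of $a$. For instance, $a(\mu,\nu)=\delta_{\mu\nu}$.

\subsection{The minuscule weight}
Let $\omega$ be the weight of $(1^r,0^r)$ if $N=2r$, and of $(2,1^{N-2},0)$ if
$N=2r+1$. Then $V_\omega$ is the spin module of $\mathfrak{so}_{2r+1}$ or the
vector module of $\mathfrak{sp}_{2r}$. Its set of weights $\Pi$ consists of the
vectors $(\pm\frac12,\dots,\pm\frac12)$ in the first case, and of the coordinate
vectors $\pm\epsilon_i$ in the second. Since $V_\omega$ is minuscule,
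\begin{equation}\label{eq min}
V_\omega\otimes V_\mu=\bigoplus_{\nu\in\cP,\ \nu-\mu\in\Pi}V_\nu .
\end{equation}
Every fundamental module, and hence every $V_\nu$, occurs in a tensor power of
$V_\omega$.

\begin{lem}\label{lem A}
Let $\mu,\nu\in\cP$, with $\mu\ne\nu$ if $N$ is odd. Then $a(\mu,\omega,\nu)$ is
$1$ if $\nu-\mu\in\Pi$, and $0$ otherwise.
\end{lem}

\begin{proof}
We need the multiplicity of $\hat\nu$ in the product of the $\sln_N$-modules
with highest weights $\hat\mu$ and $\hat\omega$. For $N=2r$ the second module is
$\wedge^r\C^N$. By the Pieri rule, the multiplicity is $1$ if all entries of
$\hat\nu-\hat\mu$ are $\pm\frac12$, and $0$ otherwise.

For odd $N$ the second module is the adjoint one. As $\mu\ne\nu$, we may replace
it by $\C^N\otimes(\C^N)^*$. The multiplicity is then the number of pairs
$(i,j)$ such that $\hat\mu+\epsilon_i=\hat\nu+\epsilon_j$ and this vector is
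dominant. The equation has one solution if $\nu-\mu\in\Pi$, and none otherwise.
Dominance is automatic, because the vector is the coordinatewise maximum of
$\hat\mu$ and $\hat\nu$.
\end{proof}

\subsection{The character ring}
Let $\chi_\mu$ be the character of $V_\mu$, and let $R$ be the real algebra with
basis $\chi_\mu$, $\mu\in\cP$. Write $f\lle g$ if $g-f$ has nonnegative
coefficients in this basis.

\begin{prop}\label{prop rigid}
Let $*$ be a commutative associative bilinear product on $R$ with unit
$\chi_0=1$. Suppose that $\chi_\mu*\chi_\nu\gge0$ for all $\mu,\nu$, and that
$\chi_\omega*f=\chi_\omega f$ for all $f\in R$. Then $*$ is the usual product.
\end{prop}

\begin{proof}
Put $\chi=\chi_\omega$. Fix $h$ in the real span of the coroots, and let
$\phi(f)=f(\exp h)$. Then $\phi:R\to\R$ is a homomorphism for the usual product,
and $\phi(\chi_\mu)>0$. The set $\Delta=\{f\gge0\mid\phi(f)=1\}$ is closed under
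the usual product. Call a linear functional $\psi$ on $R$ \emph{harmonic} if
$\psi(\chi f)=\phi(\chi)\psi(f)$ for all $f$. Fix $\nu\in\cP$, and choose $k$
with $\chi_\nu\lle\chi^k$.

We first show that a harmonic $\psi$ with $|\psi|\lle C$ on $\Delta$ equals
$\psi(1)\phi$. Put
\[
p=\chi_\nu/\phi(\chi_\nu),\qquad \theta(f)=\psi(pf)-\psi(f),\qquad
M=\sup\nolimits_\Delta\theta,\qquad \eta=M\phi-\theta .
\]
The functional $\eta$ is harmonic, $\eta(f)\gge0$ for $f\gge0$, and
$\inf_\Delta\eta=0$. From $\chi_\nu\lle\chi^k$ we get $\eta(pf)\lle B\eta(f)$
for $f\gge0$, where $B=\phi(\chi)^k/\phi(\chi_\nu)$. For $f\in\Delta$ and
$j\gge1$ the sum of the terms $\theta(p^if)$ telescopes, so
\[
jM=\sum_{i=0}^{j-1}\big(\theta(p^if)+\eta(p^if)\big)
\lle 2C+(1+B+\dots+B^{j-1})\,\eta(f).
\]
Taking the infimum over $f$ gives $jM\lle2C$ for every $j$. Hence $M\lle0$. The
same holds for $-\psi$, so $\theta=0$. The equality $\theta(1)=0$ reads
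$\psi(\chi_\nu)=\psi(1)\phi(\chi_\nu)$. Since $\nu$ was arbitrary,
$\psi=\psi(1)\phi$.

Now take $\psi(f)=\phi(\chi_\nu*f)$. It is harmonic, since
$\chi_\nu*(\chi f)=\chi*\chi_\nu*f=\chi\,(\chi_\nu*f)$. It is bounded on
$\Delta$: indeed, $\chi^k$ is also the $k$-th power of $\chi$ for $*$, and so
$0\lle\chi_\nu*f\lle\chi^k*f=\chi^kf$ for $f\gge0$. Therefore
$\phi(\chi_\nu*f)=\phi(\chi_\nu)\phi(f)$. This holds for all $h$, whence
$\chi_\nu*f=\chi_\nu f$.
\end{proof}

\section{The Grassmannian}\label{sec sch}

\subsection{Schubert cells}
Let $d\gge N$. The order at $\infty$ of a polynomial $f$ of degree less than $d$
is defined to be $d-1-\deg f$. The nonzero elements of $X\in\Gr(N,d)$ have $N$
distinct orders at a point $z\in\bP^1$, called the \emph{exponents}. Writing
them as $\la_i+N-i$, we obtain the \emph{partition $\la$ of $X$ at $z$}. The
spaces with partition $\la$ at $z$ form the Schubert cell $\Omega_\la(z)$. It is
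smooth of codimension $|\la|$ if $\la_1\lle d-N$, and empty otherwise. Put
$\bar\la_i=d-N-\la_{N+1-i}$. Then $X\in\Omega_{\bar\la}(\infty)$ means that the
degrees of the elements of $X$ are the numbers $\la_i+N-i$.

The Wronskian of $k$ polynomials with distinct orders $e_1,\dots,e_k$ at
$z\in\C$ has order $\sum e_i-\binom k2$, and the same formula holds for degrees.
We regard the Wronskian $\Wr(X)$ of a basis of $X$ up to a scalar, that is, as
an effective divisor of degree $N(d-N)$ on $\bP^1$. Its multiplicity at $z$ is
the size of the partition of $X$ at $z$. The map
$\Wr:\Gr(N,d)\to\bP^{N(d-N)}$ is finite, because it is given by linear forms in
the Pl\"ucker coordinates with no common zero, see \cite{EH1}. The group
$\PGL_2$ acts on $\Gr(N,d)$ by changes of variable, compatibly with all these
notions.

Limits and open maps refer to the classical topology. The dimension of the space
of elements of $X$ of order at least $j$ at $z$ is upper semicontinuous in
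$(X,z)$. This gives the following lemma.

\begin{lem}\label{lem semi}
Let $X_k\in\Omega_\la(z_k)$, $X_k\to X$, and $z_k\to z$. Then the partition of
$X$ at $z$ contains $\la$. It equals $\la$ if $z$ has multiplicity $|\la|$ in
$\Wr(X)$.\qed
\end{lem}

\subsection{Intersection of Schubert cells}
Let $\Pn$ be the set of $n$-tuples of distinct points of $\bP^1$. Call
$\bz\in\Pn$ \emph{real} if all $z_s$ lie in $\R\cup\{\infty\}$. For
$|\bLa|=N(d-N)$ put $\Omega_{\bLa,\bz}=\bigcap_s\Omega_{\la^{(s)}}(z_s)$. Every
point of this set has Wronskian $\sum_s|\la^{(s)}|\,[z_s]$, so the set is
finite.

\begin{thm}[{\cite[Theorem 1.1]{MTV1}, \cite[Corollary 6.3]{MTV2}}]\label{thm MTV}
Let $|\bLa|=N(d-N)$ and let $\bz\in\Pn$ be real. Then the cells
$\Omega_{\la^{(s)}}(z_s)$ intersect transversally. The intersection consists of
$a(\bLa)$ spaces, and each has a basis of real polynomials.\qed
\end{thm}

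\section{The $\g_N$-stratification}\label{sec main}

\subsection{The strata}
For $X\in\Gr(N,d)$, let $X^\vee$ be the span of the Wronskians of $N-1$ elements
of $X$. Then $\sGr(N,d)$ is the set of $X$ such that $X^\vee=g\cdot X$ with a
polynomial $g$. Put
\[
\sO_{\bLa,\bz}=\Omega_{\bLa,\bz}\cap\sGr(N,d),\qquad
\sO_\bLa=\bigcup_{\bz\in\Pn}\sO_{\bLa,\bz}.
\]
Call $\bLa$ \emph{admissible} if it consists of nonzero symmetric partitions,
$|\bLa|=N(d-N)$, and $(V_\bLa)^{\g_N}\ne0$. Under the bijection
$\la\mapsto(\mu,\la_N)$, the admissible sequences are the $d$-nontrivial pairs
of \cite{LMV}. Let $S_\bLa\subset S_n$ be the stabilizer of $\bLa$. In the
unions below, sequences are taken up to order.

The next three statements are Theorem 4.11, Proposition 4.9, and Theorem 4.13
of \cite{LMV}.

\begin{thm}\label{thm dec}
The set $\sGr(N,d)$ is a closed algebraic subset of $\Gr(N,d)$, and
\[
\sGr(N,d)=\bigsqcup_{\text{admissible }\bLa}\sO_\bLa .
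\]
All sets in this union are nonempty.
\end{thm}

By a \emph{ramified covering} we mean a proper open surjection with finite
fibers. Its degree is the number of points in a generic fiber.

\begin{thm}\label{thm cov}
Let $\bLa=(\la^{(1)},\dots,\la^{(n)})$ be admissible. The map
$\sO_\bLa\to\Pn/S_\bLa$ with fibers $\sO_{\bLa,\bz}$ is a ramified covering of
degree $\dim(V_\bLa)^{\g_N}$, and $\dim\sO_\bLa=n$. Over real $\bz$ there is no
ramification, and every space in the fiber has a real basis.
\end{thm}

For sequences of symmetric partitions $\bXi=(\xi^{(1)},\dots,\xi^{(m)})$ and
$\bLa$, write $\bXi\lle\bLa$ if $\{1,\dots,n\}$ can be divided into nonempty
blocks $I_1,\dots,I_m$ so that for each $i$,
\begin{equation}\label{eq order}
|\xi^{(i)}|=\sum_{s\in I_i}|\la^{(s)}|\qquad\text{and}\qquad
V_{\xi^{(i)}}\ \text{occurs in}\ \bigotimes_{s\in I_i}V_{\la^{(s)}} .
\end{equation}

\begin{thm}\label{thm clo}
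If $\bLa$ is admissible, then
\[
\overline{\sO}_\bLa=\bigsqcup_{\text{admissible }\bXi\lle\bLa}\sO_\bXi .
\]
\end{thm}

The strata are constructible, so their Zariski and classical closures agree.
Theorems \ref{thm dec} and \ref{thm cov} are proved in Section \ref{sec pf1},
and Theorem \ref{thm clo} in Section \ref{sec pf2}.

\subsection{The reduced Wronski map}
Put $q=r$ if $N=2r$, and $q=N$ if $N=2r+1$. A symmetric partition has size
$r(\la_1+\la_N)$ in the first case and $N\la_{r+1}$ in the second, so $q$
divides its size. By Lemma \ref{lem dual} below, all partitions of a self-dual
space are symmetric. Since $g\mapsto g^q$ is a closed embedding of projective
spaces, we obtain a finite morphism
\[
\overline{\Wr}=\Wr^{1/q}:\sGr(N,d)\to\bP^\ell,\qquad \ell=N(d-N)/q .
\]
For positive integers $\bm m=(m_1,\dots,m_n)$ with sum $\ell$, let
$\Omega_{\bm m}\subset\bP^\ell$ be the set of divisors with these
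multiplicities. It is identified with $\Pn/S_{\bm m}$, where $S_{\bm m}$ is the
stabilizer of $\bm m$. Theorems \ref{thm dec} and \ref{thm cov} therefore give
Propositions 4.17 and 4.18 of \cite{LMV}.

\begin{cor}
The set $\overline{\Wr}{}^{-1}(\Omega_{\bm m})$ is the union of the strata
$\sO_\bLa$ with $|\la^{(s)}|=qm_s$ for all $s$. Each of them is a ramified
covering of $\Omega_{\bm m}$ of degree
$[S_{\bm m}:S_\bLa]\,\dim(V_\bLa)^{\g_N}$.\qed
\end{cor}

\section{Cauchy kernels}\label{sec ker}

\subsection{Lemmas on spaces of polynomials}
The \emph{rank} of a polynomial $K(x,y)$ is the rank of its matrix of
coefficients. A \emph{Cauchy kernel} of a pair $X,X'\in\Gr(N,d)$ is a nonzero
polynomial $K(x,y)\in X\otimes X'$ divisible by $(x-y)^{N-1}$.

Let $f_1,\dots,f_N$ be a basis of $X$ with Wronskian $W$. Let $W_i$ be $(-1)^i$
times the Wronskian of the $f_j$ with $j\ne i$. The $W_i$ span $X^\vee$. If the
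$f_i$ have distinct orders $e_i$ at $z\in\C$, or distinct degrees $d_i$, then,
respectively,
\begin{equation}\label{eq exp}
\operatorname{ord}_z(W_i/W)=N-1-e_i,\qquad \deg(W_i/W)=N-1-d_i .
\end{equation}
In particular, $\dim X^\vee=N$.

\begin{lem}\label{lem ker}
The pair $X,X'$ has a Cauchy kernel if and only if $X'=h\cdot X^\vee$ for a
rational function $h$. The Cauchy kernel is unique up to a scalar, has rank $N$,
and is not divisible by $(x-y)^N$. No nonzero polynomial of rank less than $N$
is divisible by $(x-y)^{N-1}$.
\end{lem}

\begin{proof}
A polynomial $K=\sum_{i=1}^kf_i(x)g_i(y)$ is divisible by $(x-y)^{N-1}$ if and
only if
\[
\sum_{i=1}^kf_i^{(j)}(y)\,g_i(y)=0,\qquad j=0,\dots,N-2.
\]
Let the $f_i$ be linearly independent, so that their Wronskian is nonzero. If
$k<N$, these equations force all $g_i$ to vanish. If the $f_i$ form a basis of
$X$, the solutions are $g_i=hW_i$ with $h$ rational. For $h\ne0$ these $g_i$ are
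linearly independent, and $\sum_if_i^{(N-1)}g_i=\pm hW\ne0$. It remains to prove
uniqueness. If $hX^\vee=h'X^\vee$, then multiplication by $h/h'$ has an
eigenvector in $X^\vee$, so $h/h'$ is constant.
\end{proof}

We say that $X'$ is \emph{dual} to $X$ if the pair $X,X'$ has a Cauchy kernel
and $\Wr(X')=\Wr(X)$.

\begin{lem}\label{lem dual}
\begin{enumerate}
\item[(i)] Duality is a Zariski closed, $\PGL_2$-invariant relation on
$\Gr(N,d)$. A space has at most one dual.
\item[(ii)] A space is self-dual if and only if it is dual to itself. In this
case all its partitions are symmetric.
\item[(iii)] If $\bLa$ consists of symmetric partitions, then every
$X\in\Omega_{\bLa,\bz}$ has a dual, which lies in $\Omega_{\bLa,\bz}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The polynomials of degree less than $d$ in each variable which vanish to
order at least $N-1$ along the diagonal of $\bP^1\times\bP^1$ form, up to
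scalars, a $\PGL_2$-invariant projective space. The condition
$K\in X\otimes X'$ is closed, and the first claim follows. The second follows
from Lemma \ref{lem ker} and the identity $\Wr(hX')=h^N\Wr(X')$.

(ii) Every element of $X^\vee$ is divisible by the greatest common divisor of
$X$. Hence a rational function $g$ with $X^\vee=gX$ is a polynomial, and Lemma
\ref{lem ker} gives the first claim. By \eqref{eq exp}, the set of exponents of
a self-dual space at $z\in\C$ is a translate of its negative. This means that
the partition at $z$ is symmetric. For $z=\infty$ use (i).

(iii) By (i), we may assume that all $z_s$ are finite. Put
\[
X'=W^{-1}\prod_s(x-z_s)^{2|\la^{(s)}|/N}\cdot X^\vee .
\]
The exponents $e_1<\dots<e_N$ of $X$ at $z_s$ satisfy
$e_i+e_{N+1-i}=N-1+2|\la^{(s)}|/N$. So, by \eqref{eq exp}, the spaces $X$ and
$X'$ have the same exponents at every point of $\C$. In particular, $X'$
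consists of polynomials. The degrees $d_i$ in $X$ are $d-N,\dots,d-1$. The
degrees in $X'$ are $2(d-N)+N-1-d_i$, which are the same numbers. Thus
$X'\in\Omega_{\bLa,\bz}$, and $X'$ is dual to $X$.
\end{proof}

In particular, $\sGr(N,d)$ is Zariski closed and $\PGL_2$-invariant.

\subsection{Moving the ramification points}

\begin{prop}\label{prop open}
Every irreducible component of $\sGr(N,d)$ has dimension $\ell$, and the map
$\overline{\Wr}:\sGr(N,d)\to\bP^\ell$ is open.
\end{prop}

\begin{proof}
Put $D=d-N$. Let $\mathcal L$ be the space of polynomials $(x-y)^{N-1}P(x,y)$,
where $P$ is symmetric of degree at most $D$ in each variable. It is a subspace
of dimension $\binom{D+2}2$ in the space of $d\times d$ matrices which are
symmetric for odd $N$ and skew-symmetric for even $N$. Among these matrices,
those of rank at most $N$ form an irreducible variety of codimension
$\binom{D+1}2$ and $\binom D2$, respectively. Let
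$\mathcal K\subset\bP(\mathcal L)$ be the locus of rank at most $N$. Every
component of $\mathcal K$ has dimension at least
\[
\tbinom{D+2}2-1-\tbinom{D+1}2=D\quad(N\text{ odd}),\qquad
\tbinom{D+2}2-1-\tbinom D2=2D\quad(N\text{ even}).
\]
In both cases this number is $\ell$.

By Lemma \ref{lem ker}, every $K\in\mathcal K$ has rank exactly $N$. Hence $K$
is a Cauchy kernel of the pair $X,X$, where $X$ is the column space of $K$.
Conversely, let $X$ be self-dual with Cauchy kernel $K=(x-y)^{N-1}P$. Uniqueness
gives $P(y,x)=\pm P(x,y)$, and the sign is plus because $P(x,x)\ne0$. So the
morphism $K\mapsto X$ is a bijection $\mathcal K\to\sGr(N,d)$.

Thus every component of $\sGr(N,d)$ has dimension at least $\ell$. Equality
holds because $\overline{\Wr}$ is finite. Finally, a finite morphism from a
variety of pure dimension $\ell$ to a smooth variety of dimension $\ell$ is
open, see \cite[(3.10)]{M}.
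\end{proof}

From now on, $\bLa$ is a sequence of symmetric partitions, some of which may be
zero. For $|\bLa|=N(d-N)$, let $E_\bLa$ be the set of pairs $(X,\bz)$ with
$\bz\in\Pn$ and $X\in\sO_{\bLa,\bz}$.

\begin{prop}\label{prop move}
The projection $\pi:E_\bLa\to\Pn$ is finite and open, and it maps every
irreducible component of $E_\bLa$ onto $\Pn$. Over a neighborhood of any real
point it is an unramified covering, possibly empty.
\end{prop}

\begin{proof}
The set $E_\bLa$ is constructible, and it is closed in $\Gr(N,d)\times\Pn$ by
Lemma \ref{lem semi}. So $\pi$ is proper with finite fibers.

Let $(X,\bz)\in E_\bLa$ and $\bz^k\to\bz$. By Proposition \ref{prop open}, there
are self-dual spaces $X_k\to X$ with $\Wr(X_k)=\sum_s|\la^{(s)}|\,[z_s^k]$. The
partition of $X_k$ at $z^k_s$ has size $|\la^{(s)}|$. By Lemma \ref{lem semi},
any value it takes for infinitely many $k$ is $\la^{(s)}$. Hence
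$(X_k,\bz^k)\in E_\bLa$ for large $k$, and $\pi$ is open. The image of a
component is therefore Zariski closed with nonempty interior, so it is all of
$\Pn$.

Let $\bz$ be real. By Theorem \ref{thm MTV} and the implicit function theorem,
each point of $\Omega_{\bLa,\bz}$ extends uniquely to a holomorphic branch
$X_j(\bm w)\in\Omega_{\bLa,\bm w}$ over a small ball $U$ about $\bz$. By
compactness and Lemma \ref{lem semi}, we can shrink $U$ so that the branches are
disjoint and exhaust $\Omega_{\bLa,\bm w}$. The set of $\bm w\in U$ for which
$X_j(\bm w)$ is self-dual is closed. It is also open, since $\pi$ is open. So
$\pi^{-1}(U)$ is a union of branches.
\end{proof}

It follows that the number
\[
c(\bLa)=\#\,\sO_{\bLa,\bz},\qquad \bz\ \text{real},\quad d=N+|\bLa|/N,
\]
equals the number of points in a generic fiber of $\pi$. In particular, it does
not depend on $\bz$, and it is zero only if $E_\bLa$ is empty. If $N$ does not
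divide $|\bLa|$, we put $c(\bLa)=0$; in that case $a(\bLa)=0$ as well.

\section{Collision of points}\label{sec col}

\subsection{Gluing}
For $t\in\C^*$, let $\delta_t$ be the substitution $f(x)\mapsto f(tx)$. It takes
$\Omega_\la(tz)$ to $\Omega_\la(z)$.

\begin{lem}\label{lem neck}
Suppose that $X_k\to Z$ and $\delta_{t_k}X_k\to Y$, and that the order of
$\Wr(Z)$ at $0$ equals the degree of the polynomial $\Wr(Y)$. If
$Z\in\Omega_\xi(0)$, then $Y\in\Omega_{\bar\xi}(\infty)$.
\end{lem}

\begin{proof}
Let $A$ be the set of exponents of $Z$ at $0$, and $B$ the set of degrees in
$Y$. By assumption, $A$ and $B$ have the same sum. We must show that $A=B$. Let
$p_I$ be the Pl\"ucker coordinates in the monomial basis. Among the sets $I$
with $p_I(Z)\ne0$, the set $A$ alone has the least sum. Among those with
$p_I(Y)\ne0$, the set $B$ alone has the greatest sum. So if $A\ne B$, the ratio
$p_B/p_A$ tends to $0$ on $X_k$ and to $\infty$ on $\delta_{t_k}X_k$. But this
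ratio is invariant under $\delta_t$, since the two sums are equal.
\end{proof}

Let $\bLa=(\bLa',\bLa'')$ with $|\bLa|=N(d-N)$. Choose tuples $\bz'$, $\bz''$ of
distinct real numbers, of the same lengths as $\bLa'$, $\bLa''$, with $0$ not in
$\bz''$. Put $\bz(t)=(t\bz',\bz'')$. A \emph{matching pair} consists of spaces
\[
Y\in\sO_{(\bLa',\bar\xi),(\bz',\infty)},\qquad Z\in\sO_{(\xi,\bLa''),(0,\bz'')},
\]
where $\xi$ is a symmetric partition with $|\xi|=|\bLa'|$ and $\xi_1\lle d-N$.

\begin{prop}\label{prop glue}
For small $t\ne0$ there is a bijection $(Y,Z)\mapsto X(t)$ from matching pairs
to $\sO_{\bLa,\bz(t)}$, such that $X(t)\to Z$ and $\delta_tX(t)\to Y$ as
$t\to0$.
\end{prop}

\begin{proof}
Fix a matching pair and put $A=\{\xi_i+N-i\}$. Consider the affine chart of
$\Gr(N,d)$ whose point $[u,v]$ is the span of the polynomials
\[
x^i+\sum_{j\notin A,\ j<i}u_{ij}x^j+\sum_{j\notin A,\ i<j<d}v_{ij}x^j,
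\qquad i\in A .
\]
We have $\Omega_\xi(0)=\{u=0\}$ and $\Omega_{\bar\xi}(\infty)=\{v=0\}$. So there
are $|\bLa'|$ coordinates $u$ and $|\bLa''|$ coordinates $v$, and we can write
$Y=[u^0,0]$, $Z=[0,v^0]$. Put $t\circ u=(t^{i-j}u_{ij})$ and
$t\circ v=(t^{j-i}v_{ij})$. Only positive powers of $t$ occur, and
\begin{equation}\label{eq scale}
\delta_t[t\circ u,v]=[u,t\circ v].
\end{equation}

Near $Y$, the cells given by $\bLa',\bz'$ are defined by a total of $|\bLa'|$
equations $F=0$. Near $Z$, the cells given by $\bLa'',\bz''$ are defined by
$|\bLa''|$ equations $G=0$. Consider the system
\begin{equation}\label{eq sys}
F(u,t\circ v)=0,\qquad G(t\circ u,v)=0 .
\end{equation}
At $t=0$ it splits into $F(u,0)=0$ and $G(0,v)=0$. By Theorem \ref{thm MTV},
applied at $Y$ and at $Z$, its Jacobian matrix at $(u^0,v^0)$ is invertible.
Hence for small $t$ it has a unique solution $(u(t),v(t))$ near $(u^0,v^0)$. Put
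$X(t)=[t\circ u(t),v(t)]$. By \eqref{eq scale}, this space lies in
$\Omega_{\bLa,\bz(t)}$ and has the stated limits. Moreover:
\begin{itemize}
\item[($\dagger$)] If $t_k\to0$, $X_k\in\Omega_{\bLa,\bz(t_k)}$, $X_k\to Z$, and
$\delta_{t_k}X_k\to Y$, then $X_k=X(t_k)$ for large $k$.
\end{itemize}
Indeed, the $u$-coordinates of $\delta_{t_k}X_k$ and the $v$-coordinates of
$X_k$ form a solution of \eqref{eq sys} which tends to $(u^0,v^0)$.

We show that $X(t)$ is self-dual. By Lemma \ref{lem dual}, it has a dual
$X'(t)\in\Omega_{\bLa,\bz(t)}$. By the same lemma, any limit point of $X'(t)$ as
$t\to0$ is dual to $Z$, and therefore equals $Z$. So $X'(t)\to Z$, and likewise
$\delta_tX'(t)\to Y$. By ($\dagger$), $X'(t)=X(t)$ for small $t$.

There are finitely many matching pairs, and they are recovered as limits, so our
map is injective for small $t$. Suppose that $t_k\to0$ and that
$X_k\in\sO_{\bLa,\bz(t_k)}$ is not in its image. Passing to a subsequence, we
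have $X_k\to Z$ and $\delta_{t_k}X_k\to Y$ with $Y$, $Z$ self-dual. By
continuity of the Wronskian, the order of $\Wr(Z)$ at $0$ and the degree of
$\Wr(Y)$ both equal $|\bLa'|$. Lemmas \ref{lem semi} and \ref{lem neck} show
that $(Y,Z)$ is a matching pair. This contradicts ($\dagger$).
\end{proof}

\subsection{The fusion rule}

\begin{lem}\label{lem fusion}
\begin{enumerate}
\item[(i)] The number $c(\bLa)$ depends only on the multiset of nonzero weights
of the partitions in $\bLa$. Thus we may use weights as arguments of $c$.
\item[(ii)] We have $c(\bLa)\lle a(\bLa)$, with equality if $a(\bLa)\lle1$.
\item[(iii)] We have $c(\bLa',\bLa'')=\sum_{\nu\in\cP}c(\bLa',\nu)\,c(\nu,\bLa'')$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $c(\bLa)$ can be computed at any real $\bz$, reordering $\bLa$ or
inserting a zero partition does not change it. For finite $z_s$, the map
$X\mapsto(x-z_s)X$ is a bijection which adds $(1,\dots,1)$ to $\la^{(s)}$ and
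$1$ to $d$. It respects self-duality, as the Cauchy kernel is multiplied by
$(x-z_s)(y-z_s)$.

(ii) The inequality follows from Theorem \ref{thm MTV}. If $\Omega_{\bLa,\bz}$
is one point, this point is self-dual by Lemma \ref{lem dual}.

(iii) Put $\bLa=(\bLa',\bLa'')$. Suppose that $\nu$ contributes to the sum. By
(ii), the $\sln_N$-module with highest weight $\hat\nu$ occurs in $L_{\bLa'}$
and in $L_{\bLa''}$. So there are symmetric partitions $\xi$, $\xi'$ of weight
$\nu$ with sizes $|\bLa'|$, $|\bLa''|$. Then $\xi_i+\xi'_{N+1-i}=|\bLa|/N$ for
all $i$. In particular, both sides of (iii) vanish if $N$ does not divide
$|\bLa|$. If $|\bLa|=N(d-N)$, we get $\xi_1\lle d-N$ and $\xi'=\bar\xi$. A
symmetric partition is determined by its weight and size, and $\bar\xi$ always
has the same weight as $\xi$. Hence the sum counts the matching pairs, and
Proposition \ref{prop glue} applies.
\end{proof}

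\subsection{The Pieri rule}

\begin{lem}\label{lem pieri}
The number $c(\mu,\omega,\nu)$ is $1$ if $\nu-\mu\in\Pi$, and $0$ otherwise.
\end{lem}

\begin{proof}
By Lemmas \ref{lem A} and \ref{lem fusion}(ii), we only need to show that
$c(\mu,\omega,\mu)=0$ for odd $N$. Let $\la$ have weight $\mu$, and suppose that
a self-dual space $X$ has partitions $\la$, $(2,1^{N-2},0)$, $\la$ at
$0,1,\infty$, and the zero partition elsewhere. Here $d-N=2|\la|/N+1$, so
$\bar\la=\la+(1,\dots,1)$. Thus, if $A$ is the set of exponents of $X$ at $0$,
the set of degrees in $X$ is $A+1$.

Let $K$ be the Cauchy kernel of the pair $X,X$, and let $X_0$ be the span of the
$x^i$, $i\in A$. The lowest homogeneous component of $K$ lies in
$X_0\otimes X_0$, and the highest lies in $xy\,(X_0\otimes X_0)$. Both are
divisible by $(x-y)^{N-1}$. By the uniqueness in Lemma \ref{lem ker},
\[
K=K_j+K_{j+1}+b\,xy\,K_j ,
\]
where $b\in\C^*$ and $K_j$, $K_{j+1}$ are homogeneous of degrees $j$, $j+1$.
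Consequently,
\[
K(x,y)=(bxy)^{j+1}K\Big(\frac1{by},\frac1{bx}\Big).
\]
Since $X$ is both the row space and the column space of $K$, it is preserved by
the operator $\iota:f(x)\mapsto x^{j+1}f(1/(bx))$. The only point of $\C^*$
where $X$ has a nonzero partition is $1$. Hence $b=1$.

We compute the trace of $\iota$ on $X$ from the filtrations by order at the two
fixed points of $x\mapsto1/x$. At $x=1$ the exponents are
$0,2,3,\dots,N-1,N+1$, and the trace is $\sum_e(-1)^e=3$. At $x=-1$ the
exponents are $0,1,\dots,N-1$, and the trace is $(-1)^{j+1}\sum_e(-1)^e=\pm1$.
This is a contradiction.
\end{proof}

\section{Proof of main theorems}\label{sec proof}

\subsection{Proof of Theorems \ref{thm dec} and \ref{thm cov}}\label{sec pf1}
We show that
\begin{equation}\label{eq count}
c(\bLa)=\dim(V_\bLa)^{\g_N}.
\end{equation}
For a sequence of weights $\bm\mu$, put
$\Phi(\bm\mu)=\sum_\nu c(\bm\mu,\nu)\chi_\nu$. By Lemma \ref{lem fusion}(ii), the
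sum is finite and $\Phi(\mu)=\chi_\mu$. Define a bilinear product on $R$ by
$\chi_\mu*\chi_\kappa=\Phi(\mu,\kappa)$. Its structure constants are
nonnegative. By Lemma \ref{lem fusion}(i), it is commutative with unit $\chi_0$.
Lemma \ref{lem fusion}(iii) gives
\[
\Phi(\bm\mu,\kappa)=\Phi(\bm\mu)*\chi_\kappa .
\]
So $(\chi_\mu*\chi_\kappa)*\chi_\nu=\Phi(\mu,\kappa,\nu)$ is symmetric in the
three weights, and $*$ is associative. By Lemma \ref{lem pieri} and
\eqref{eq min}, $\chi_\omega*f=\chi_\omega f$. Proposition \ref{prop rigid} now
shows that $*$ is the usual product. Hence
$\Phi(\bm\mu)=\prod_s\chi_{\mu^{(s)}}$. Comparing the coefficients of $\chi_0$,
we obtain \eqref{eq count}.

By Lemma \ref{lem dual}, $\sGr(N,d)$ is closed, and it is the disjoint union of
the sets $\sO_\bLa$ over unordered sequences of nonzero symmetric partitions of
total size $N(d-N)$. By Proposition \ref{prop move} and \eqref{eq count}, such a
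set is nonempty exactly when $\bLa$ is admissible. This proves Theorem
\ref{thm dec}.

Let $\bLa$ be admissible. The fibers of the projection $E_\bLa\to\sO_\bLa$ are
the $S_\bLa$-orbits. This projection is proper: if $(X_k,\bz^k)\in E_\bLa$ and
$X_k\to X\in\sO_\bLa$, then every limit point of $\bz^k$ lies in $\Pn$, because
$\Wr(X)$ is supported at $n$ distinct points. So $\sO_\bLa$ is homeomorphic to
$E_\bLa/S_\bLa$. Since $S_\bLa$ acts freely on $\Pn$, Theorem \ref{thm cov}
follows from Proposition \ref{prop move}, formula \eqref{eq count}, and the
reality statement of Theorem \ref{thm MTV}.\qed

\subsection{Proof of Theorem \ref{thm clo}}\label{sec pf2}
We first show that $\sO_\bXi\subset\overline{\sO}_\bLa$ if $\bXi\lle\bLa$. By
treating the blocks one at a time, it is enough to consider
$\bLa=(\bLa',\bLa'')$ and $\bXi=(\xi,\bLa'')$, where $|\xi|=|\bLa'|$ and $V_\xi$
occurs in $V_{\bLa'}$. By Proposition \ref{prop move}, each component of
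$E_\bXi$ maps finitely onto the configuration space. So the pairs
$(Z,\bm w)\in E_\bXi$ with all $w_i\in\R$ are Zariski dense, and it suffices to
treat such $Z$. After a translation we have $\bm w=(0,\bz'')$. By
\eqref{eq count},
\[
c(\bLa',\bar\xi)=\dim(V_{\bLa'}\otimes V_\xi)^{\g_N}>0 .
\]
Hence $Z$ belongs to a matching pair, and Proposition \ref{prop glue} gives
spaces $X(t)\in\sO_\bLa$ tending to $Z$.

Conversely, let $X\in\overline{\sO}_\bLa$. Choose $X_k\in\sO_{\bLa,\bz^k}$ with
$X_k\to X$ and $\bz^k\to\bz\in(\bP^1)^n$. Then $X$ is self-dual and
$\Wr(X)=\sum_s|\la^{(s)}|\,[z_s]$. Let $w$ be one of the points $z_s$, let
$I=\{s\mid z_s=w\}$, and let $\xi$ be the partition of $X$ at $w$. Then
$|\xi|=\sum_{s\in I}|\la^{(s)}|$. By \eqref{eq order} and Theorem \ref{thm dec},
it remains to show that $V_\xi$ occurs in $\bigotimes_{s\in I}V_{\la^{(s)}}$. We
prove this for all such convergent sequences by induction on $|I|$. The case
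$|I|=1$ is Lemma \ref{lem semi}.

Let $|I|\gge2$. Using $\PGL_2$, we may assume that $w=0$. Applying translations
which tend to the identity, we may also assume that $z^k_{s_0}=0$ for a fixed
$s_0\in I$ and all $k$. Put $t_k=\max_{s\in I}|z_s^k|$. Pass to a subsequence
along which $\bz^k/t_k$ converges and $\delta_{t_k}X_k$ tends to a self-dual
space $Y$. The points $z_s^k/t_k$ with $s\notin I$ tend to $\infty$. Those with
$s\in I$ have finite limits, which include $0$ and a point of modulus $1$.
Grouping equal limits divides $I$ into at least two blocks $J_1,\dots,J_m$. Let
$\eta^{(1)},\dots,\eta^{(m)}$ be the partitions of $Y$ at the corresponding
points.

By induction, $V_{\eta^{(i)}}$ occurs in $\bigotimes_{s\in J_i}V_{\la^{(s)}}$.
The polynomial $\Wr(Y)$ has no other roots, and its degree is $|\xi|$. So
$Y\in\Omega_{\bar\xi}(\infty)$ by Lemma \ref{lem neck}. Theorem \ref{thm dec},
applied to $Y$, shows that $V_\xi\otimes\bigotimes_iV_{\eta^{(i)}}$ has a
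nonzero invariant. Thus $V_\xi$ occurs in $\bigotimes_iV_{\eta^{(i)}}$, and
therefore in $\bigotimes_{s\in I}V_{\la^{(s)}}$.\qed

\end{document}
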